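\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Sel}{\mathrm{Sel}}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tate--Shafarevich groups in the $2,5$ cases]
{Nontrivial Tate--Shafarevich groups in the $2,5$ cases of Sylvester's cube sum problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv 2,5\bmod 9$ be an odd prime. The curves $x^3+y^3=p$ and $x^3+y^3=p^2$ have rank $0$, and their Tate--Shafarevich groups have no $3$-torsion. We prove that these groups are nevertheless nontrivial for infinitely many $p$ in each class. They contain $(\BZ/2\BZ)^2$ infinitely often, and the second one contains $(\BZ/5\BZ)^2$ infinitely often. We also find $(\BZ/7\BZ)^2$ for $x^3+y^3=5p^2$ and $x^3+y^3=25p^2$. The elements come from rational points on congruent sextic twists, and the primes come from the theorem of Heath-Brown and Moroz on binary cubic forms. All results are unconditional.
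\end{abstract}

\maketitle

\section{Introduction}

For a cube-free integer $m>2$, let $E_m$ be the elliptic curve $y^2=x^3+m^2/4$. It is $3$-isogenous to $x^3+y^3=m$, and $m$ is a sum of two rational cubes exactly when $E_m(\BQ)$ is infinite. Sylvester \cite{Sy} showed that $E_p$ and $E_{p^2}$ have rank $0$ for odd primes $p\equiv2,5\bmod 9$. That the rank is $1$ was proved by Yin \cite{Yin} for $p\equiv4,7\bmod 9$, and then by Burungale and Tian \cite{BT} for $p\equiv 8\bmod 9$. The full Birch and Swinnerton-Dyer formula in Selmer corank at most one has been announced in \cite{OA}.

With the ranks known, one would like to understand the Tate--Shafarevich groups of these curves. The Birch and Swinnerton-Dyer formula expresses their orders through $L$-values, but it does not say whether these orders exceed $1$ infinitely often. Nontrivial groups occur in the tables of Zagier and Kramarz \cite{ZK}, and Kezuka and Li \cite{KL} found examples of even order for $m=2p,2p^2$ by computing class groups of cubic fields. The constructions of infinite families by Cassels \cite{Ca64} and by Wu and Zhu \cite{WZ} use the $3$-isogeny and integers $m$ with several prime factors. For $m=p,p^2$ with $p\equiv2,5\bmod 9$ the $3$-part vanishes, and to our knowledge it was not known that these groups are nontrivial for infinitely many $p$. We prove the following theorem.

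\begin{theorem}\label{main}
Let $s=2$ or $5$, and let $\varepsilon>0$. For $X$ large, each of the following statements holds for at least $X^{2/3-\varepsilon}$ primes $p\le X$ with $p\equiv s\bmod 9$.
\begin{enumerate}
\item $\Sha(E_p/\BQ)$ contains $(\BZ/2\BZ)^2$.
\item $\Sha(E_{p^2}/\BQ)$ contains $(\BZ/2\BZ)^2$.
\item $\Sha(E_{p^2}/\BQ)$ contains $(\BZ/5\BZ)^2$.
\item $\Sha(E_m/\BQ)$ contains $(\BZ/7\BZ)^2$, where $m=25p^2$ if $s=2$ and $m=5p^2$ if $s=5$.
\end{enumerate}
\end{theorem}

The primes can be described explicitly. Consider the following table, in which $\Delta$ is the discriminant of the irreducible form $F$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\ell & m & p\bmod 9 & F(u,v) & \Delta & A\\ \hline
2 & p     & 2,5 & u^3-2uv^2-3v^3 & -211 & 2^{12}\cdot3^3\cdot211^4\\
2 & p^2   & 2,5 & u^3-2uv^2-3v^3 & -211 & 2^{14}\cdot3^3\cdot211^4\\
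5 & p^2   & 2,5 & u^3+3uv^2-v^3  & -135 & 5^8\\
7 & 25p^2 & 2   & u^3-5uv^2-5v^3 & -175 & 7^6\\
7 & 5p^2  & 5   & u^3-5uv^2-5v^3 & -175 & 5\cdot7^6
\end{array}
\end{equation}

\begin{theorem}\label{explicit}
Fix a row of \eqref{table}, and let $p>211$ be a prime in an indicated class modulo $9$. Suppose that $Ap=F(u,v)$ for coprime integers $u,v$ with $6\ell-1\mid v$. Then $\Sha(E_m/\BQ)$ contains $(\BZ/\ell\BZ)^2$.
\end{theorem}

Here is the construction. Write $M_k$ for the curve $y^2=x^3+k$, so that $E_m\cong M_{16m^2}$. The relation $Ap=F(u,v)$ gives a rational point $P$ on $M_k$ with $k=-432\Delta A^2p^2$. The rows of \eqref{table} are chosen so that
\[M_k[\ell]\cong E_m[\ell]\]
as Galois modules. For $\ell=5,7$ this isomorphism conjugates the complex multiplication. The powers in $A$ make $P$ divisible by $\ell$ at every place where the local conditions of the two curves could differ. Hence the Kummer class of $P$ lies in the $\ell$-Selmer group of $E_m$. Reduction modulo the prime $6\ell-1$ shows that this class is nonzero, and by Sylvester's theorem it does not come from a rational point of $E_m$.

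Moving a rational point through a congruence is the method of visibility, due to Cremona and Mazur \cite{CM} and developed by Agashe and Stein \cite{AS}; see \cite{Sh} for a recent use of it with twists. The congruences modulo $5$ and $7$ between sextic twists appear in the work of Cremona and Freitas \cite{CF}, and we include a short proof. Primes represented by cubic forms were used by Jha, Majumdar and Sury \cite{JMS} to produce primes which \emph{are} cube sums. What we add is that the congruent partner of one of Sylvester's curves can be given a point by an \emph{irreducible} cubic form. Such a form takes prime values, and so the rank of $E_m$ stays under control.

Our results are more modest than the proof of Sylvester's conjecture, and they leave the main remaining questions open. We do not determine the rank for $p\equiv1\bmod 9$. We do not prove that $\Sha(E_p/\BQ)$ is unbounded as $p$ varies. For $p\equiv4,7,8\bmod 9$ we only obtain the alternative in Remark \ref{rankone}.

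Section 2 states the known theorems that we use. Section 3 proves the congruences, and Section 4 constructs the point $P$. The local behaviour of its Kummer class is determined in Section 5. Section 6 shows that the class is nonzero and proves Theorem \ref{explicit}. Section 7 produces the primes and proves Theorem \ref{main}. Two numerical examples are in Section 8.

\section{Preliminary}

Throughout, $\omega=(-1+\sqrt{-3})/2$, $K=\BQ(\omega)$, and $\mu_6=\CO_K^\times$. The letter $\ell$ denotes one of $2,5,7$, and $r$ denotes a general prime. For a field $L$ we write $G_L$ for its absolute Galois group.

\begin{theorem}[Sylvester \cite{Sy}; see also \cite{Se}]\label{syl}
Let $p>5$ be a prime. The group $E_m(\BQ)$ is finite for $m=p,\,p^2,\,25p^2$ if $p\equiv2\bmod9$, and for $m=p,\,p^2,\,5p^2$ if $p\equiv5\bmod9$.
\end{theorem}

\begin{lemma}\label{additive}
Let $r\ne\ell$ and $k\in\BQ^\times$. Suppose either that $\ell\in\{5,7\}$ and $M_k$ has bad reduction at $r$, or that $\ell=2$ and $3\nmid\operatorname{ord}_r k$. Then
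\[M_k(\BQ_r)[\ell]=0\quad\text{and}\quad H^1(\BQ_r,M_k[\ell])=0.\]
\end{lemma}
\begin{proof}
In the first case the reduction is additive, because the $j$-invariant is $0$. Thus $M_k(\BQ_r)$ has a pro-$r$ subgroup of index at most $4$, and has no point of order $\ell$. In the second case $x^3+k$ has no root in $\BQ_r$. By local duality and the local Euler characteristic formula, $H^1(\BQ_r,M_k[\ell])$ has order $(\#M_k(\BQ_r)[\ell])^2=1$.
\end{proof}

\begin{proposition}\label{parity}
Let $m$ be as in Theorem \ref{syl}. If $\Sel_\ell(E_m/\BQ)\ne0$, then $\Sha(E_m/\BQ)$ contains $(\BZ/\ell\BZ)^2$.
\end{proposition}
\begin{proof}
Lemma \ref{additive} with $r=p$ gives $E_m(\BQ)[\ell]=0$. Since $E_m(\BQ)$ is finite, we get $\Sel_\ell(E_m/\BQ)=\Sha(E_m/\BQ)[\ell]$.

By \cite{BS}, for $3\nmid m$ the root number of $E_m$ is $(-1)^n$ if $m\equiv\pm1\bmod9$ and $(-1)^{n+1}$ otherwise, where $n$ is the number of primes $r\equiv2\bmod3$ dividing $m$. It equals $+1$ in all our cases. The $\ell$-parity theorem \cite{DD} then says that $\Sha(E_m/\BQ)[\ell^\infty]$ has even corank. Its quotient by its divisible part carries a nondegenerate alternating pairing \cite{Ca62}. So $\Sha(E_m/\BQ)[\ell]$ has even dimension over $\BF_\ell$.
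\end{proof}

The next statement is a weak form of the asymptotic formula of Heath-Brown and Moroz, which extends Heath-Brown's theorem \cite{HB} on $x^3+2y^3$.

\begin{theorem}[\cite{HBM}]\label{hbm}
Let $F$ be a primitive irreducible binary cubic form over $\BZ$. Let $u_0,v_0$ be integers and $d,A$ positive integers such that
\[g(x_1,x_2)=A^{-1}F(u_0+dx_1,v_0+dx_2)\]
has integer coefficients. Suppose that no prime divides all the values of $g$. Then, for $\varepsilon>0$ and $Y$ large, $g$ takes a prime value at no fewer than $Y^{2-\varepsilon}$ integer points of $[-Y,Y]^2$.
\end{theorem}

\section{Congruences between sextic twists}

Let $k\in\BQ^\times$. The ring $\CO_K$ acts on $M_k$ by
\[[\zeta](x,y)=(\zeta^{-2}x,\zeta^{-3}y),\qquad \zeta\in\mu_6.\]
The group $M_k[\ell]$ is free of rank one over $\CO_K/\ell$, so $G_K$ acts on it through a character $\psi_k:G_K\to(\CO_K/\ell)^\times$. For $d\in\BQ^\times$ put $\chi_d(\sigma)=\sigma(\sqrt[6]{d})/\sqrt[6]{d}$. The isomorphism $(x,y)\mapsto(d^{1/3}x,d^{1/2}y)$ from $M_k$ to $M_{kd}$ shows that
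\begin{equation}\label{twist}
\psi_{kd}=\chi_d^{-1}\psi_k .
\end{equation}
In particular $\psi_k$ depends only on $k$ modulo $K^{\times6}$. Note that $-27\in K^{\times6}$.

\begin{proposition}[cf. \cite{CF}]\label{cong}
Let $k,k'\in\BQ^\times$. There is an isomorphism of $G_\BQ$-modules $M_k[\ell]\cong M_{k'}[\ell]$ in each of the following cases:
\begin{enumerate}
\item $\ell=2$, and $\BQ(\sqrt[3]{k})$ and $\BQ(\sqrt[3]{k'})$ are isomorphic cubic fields;
\item $\ell=5$ and $kk'\in\frac45K^{\times6}$;
\item $\ell=7$ and $kk'\in-28K^{\times6}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The module $M_k[2]$ is the sum-zero submodule of the permutation module over $\BF_2$ on the roots of $x^3+k$. This gives (1).

In cases (2) and (3) we first show that $\psi_{k'}=\bar\psi_k$, where the bar is the conjugation of $\CO_K/\ell$. Put $z=x/y$ and $T=x^3$. The function $T$ separates the $\mu_6$-orbits on $M_k$, and
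\[z\circ[\zeta]=\zeta z,\qquad z^6=\frac{T^2}{(T+k)^3}.\]
Fix $\sigma\in G_K$ and put $\alpha=\psi_k(\sigma)$.

Let $\ell=5$. The nonzero points of $M_k[5]$ form four $\mu_6$-orbits; choose representatives $P_1,\dots,P_4$. The numbers $T(P_j)$ are the roots of the fifth division polynomial
\[32(T+k)^2(T^2+20kT-8k^2)-27T(T+4k)^3,\]
whose leading coefficient is $5$. Evaluating at $T=0$ and at $T=-k$ gives
\[\prod_jT(P_j)=-\frac{2^8k^4}{5},\qquad\prod_j(T(P_j)+k)=\frac{3^6k^4}{5}.\]
Hence $Z=\prod_jz(P_j)$ satisfies $Z^6=5\cdot2^{16}3^{-18}k^{-4}$. Write $\sigma P_j=[\zeta_j]P_{\tau(j)}$ with $\zeta_j\in\mu_6$ and $\tau$ a permutation. Then $\sigma Z/Z=\prod_j\zeta_j$. Identify $M_k[5]$ with the field $\CO_K/5$ and multiply the four equations $\alpha P_j=\zeta_jP_{\tau(j)}$. We obtain
\[\prod_j\zeta_j=\alpha^4=\bar\alpha/\alpha\quad\text{in }\CO_K/5.\]
By \eqref{twist} this means $\bar\psi_k=\psi_{k/Z^6}$. Finally $k/Z^6\in\frac{4}{5k}\BQ^{\times6}$.

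Let $\ell=7$ and $\pi=2+\sqrt{-3}$. The nonzero points of $M_k[\pi]$ form one $\mu_6$-orbit, and those of $M_k[\bar\pi]$ form another. Choose points $P_1$ and $P_2$ in them. Both satisfy $x([2]P)=x([\sqrt{-3}]P)$, that is,
\[\frac{x(T-8k)}{4(T+k)}=-\frac{T+4k}{3x^2},\qquad\text{or}\qquad 7T^2-4kT+16k^2=0.\]
So $T(P_1)$ and $T(P_2)$ are the two roots of this quadratic, and $Z=z(P_1)z(P_2)$ satisfies
\[Z^6=\frac{(16k^2/7)^2}{(27k^2/7)^3}=\frac{2^8\cdot7}{3^9k^2}.\]
Write $\sigma P_j=[\zeta_j]P_j$. Then $\sigma Z/Z=\zeta_1\zeta_2$, while $\alpha\equiv\zeta_1\bmod\pi$ and $\alpha\equiv\zeta_2\bmod\bar\pi$. It follows that $\bar\alpha=(\zeta_1\zeta_2)^{-1}\alpha$. By \eqref{twist} we get $\bar\psi_k=\psi_{kZ^6}$, and $kZ^6\in-\frac{28}{k}K^{\times6}$.

It remains to descend to $\BQ$. Let $V$ be the group of homomorphisms $f:M_k[\ell]\to M_{k'}[\ell]$ such that $f\circ[\beta]=[\bar\beta]\circ f$ for all $\beta\in\CO_K$. With $\CO_K$ acting on the target, $V$ is free of rank one over $\CO_K/\ell$, and its generators are bijective. The group $G_\BQ$ acts on $V$ by conjugation. Since $\psi_{k'}=\bar\psi_k$, the subgroup $G_K$ acts trivially. Complex conjugation acts semilinearly, so the unit $\sqrt{-3}$ of $\CO_K/\ell$ exchanges its two eigenspaces. The fixed part of $V$ is therefore an $\BF_\ell$-line which generates $V$, and any nonzero element of it is the required isomorphism.
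\end{proof}

\section{The rational point}

Let $F=u^3+auv^2+bv^3$ and $\Delta=-4a^3-27b^2$. The covariants
\begin{align*}
H&=-3au^2-9buv+a^2v^2,\\
G&=27bu^3-18a^2u^2v-27abuv^2-(2a^3+27b^2)v^3
\end{align*}
satisfy the classical identities
\begin{equation}\label{syzygy}
G^2=4H^3-27\Delta F^2,\qquad v^2H=(3u^2+av^2)^2-9uF.
\end{equation}
From now until the end of Section 6, we fix a row of \eqref{table}, a prime $p>211$, and coprime integers $u,v$ with $F(u,v)=Ap$. The class of $p$ modulo $9$ will be used only when we apply Proposition \ref{parity}. Put
\[k=-432\Delta A^2p^2,\qquad P=\big(4H(u,v),\,4G(u,v)\big).\]
By \eqref{syzygy} we have $P\in M_k(\BQ)$. Let $\xi\in H^1(\BQ,M_k[\ell])$ be its Kummer class.

\begin{proposition}\label{match}
There is an isomorphism of $G_\BQ$-modules $M_k[\ell]\cong E_m[\ell]$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{cong} with $k'=16m^2$. In the first row $k=2^{28}3^9211^9p^2$ and $k/k'$ is a cube. In the second row $k=2^{32}3^9211^9p^2$ and $kk'$ is a cube. In the third row
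\[kk'=2^83^65^{17}p^6=\tfrac45\,(750p)^6.\]
In each of the last two rows
\[kk'=2^83^35^67^{13}p^6=-28\,\big(490\sqrt{-3}\,p\big)^6.\qedhere\]
\end{proof}

We fix such an isomorphism and also regard $\xi$ as a class in $H^1(\BQ,E_m[\ell])$.

\section{Local divisibility of the point}

\begin{lemma}\label{formal}
Let $r$ be a prime and $j\ge1$, with $r^2\nmid\Delta$ and $r^{3j}\mid A$. If $r=2$, assume $j\geq 2$. Let $\widehat M$ be the formal group of the model $y^2=x^3+k/r^{6j}$ of $M_k$ over $\BZ_r$. Then $P\in\widehat M(r^j\BZ_r)$ if $r$ is odd, and $P\in\widehat M(2^{j-1}\BZ_2)$ if $r=2$.
\end{lemma}
\begin{proof}
Since $r\mid F(u,v)$ and $u,v$ are coprime, we have $r\nmid v$. We claim that $r\nmid H(u,v)$. Otherwise $r\mid3u^2+av^2$ by \eqref{syzygy}. Then the polynomial $F(w+u/v,1)\in\BZ_r[w]$ has linear coefficient divisible by $r$ and constant coefficient divisible by $r^2$. Its discriminant $\Delta$ is then divisible by $r^2$, a contradiction.

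On the stated model the $x$-coordinate of $P$ is $4H(u,v)/r^{2j}$. Its valuation is $-2j$ for odd $r$ and $-2(j-1)$ for $r=2$. This proves the lemma.
\end{proof}

\begin{proposition}\label{local}
The class $\xi$ is trivial at the real place and at $\ell$. If $\ell=2$, it is also trivial at $3$, $211$ and $p$.
\end{proposition}
\begin{proof}
The group $M_k(\BR)$ is connected, hence divisible. At a finite place we use the formal logarithm. It identifies $\widehat M(r^j\BZ_r)$ with $r^j\BZ_r$ for $j\ge1$ if $r$ is odd, and for $j\ge2$ if $r=2$ \cite[Theorem IV.6.4]{Si}.

For $\ell=5,7$, Lemma \ref{formal} with $(r,j)=(\ell,2)$ gives
\[P\in\widehat M(\ell^2\BZ_\ell)=\ell\,\widehat M(\ell\BZ_\ell).\]
Now let $\ell=2$. The lemma with $(r,j)=(2,4)$ gives $P\in\widehat M(8\BZ_2)=2\widehat M(4\BZ_2)$. With $(r,j)=(3,1)$ and $(211,1)$ it places $P$ in a group isomorphic to $\BZ_r$, which is $2$-divisible. Finally, $H^1(\BQ_p,M_k[2])=0$ by Lemma \ref{additive}.
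\end{proof}

\begin{proposition}\label{selmer}
We have $\xi\in\Sel_\ell(E_m/\BQ)$.
\end{proposition}
\begin{proof}
The local condition holds at the places listed in Proposition \ref{local}, since $\xi$ vanishes there. Let $r$ be any other prime, so that $r\ne\ell$.

Suppose that both $M_k$ and $E_m$ have good reduction at $r$; this is always the case when $\ell=2$. Then the images of the two local Kummer maps both equal the unramified subgroup, and the condition holds. Otherwise $\ell\in\{5,7\}$ and one of the two curves has bad reduction at $r$. Then the common group $H^1(\BQ_r,M_k[\ell])\cong H^1(\BQ_r,E_m[\ell])$ is zero by Lemma \ref{additive}.
\end{proof}

\section{Nontriviality of the class}

Put $q=6\ell-1$. This is one of the primes $11,29,41$, and it does not divide $6\Delta A$. For a point $R\ne O$ of $M_k$ put $t(R)=x(R)^3/k$. Then $R$ has order $2$ exactly when $t(R)=-1$, and order $3$ exactly when $t(R)\in\{0,-4\}$. The definition of $P$ and the duplication formula give
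\begin{equation}\label{t}
t(P)=-\frac{4H(u,v)^3}{27\Delta F(u,v)^2},\qquad
t(2P)=\frac{t(P)\,(t(P)-8)^3}{64\,(t(P)+1)^3}.
\end{equation}

\begin{lemma}\label{test}
Suppose that $t(P)\not\equiv-1$ and $t(2P)\not\equiv0,-4\bmod q$. Then $\xi\ne0$.
\end{lemma}
\begin{proof}
The curve $M_k$ has good reduction at $q$. Since $q\equiv2\bmod3$, the group $M_k(\BF_q)$ has order $q+1=6\ell$. If $\xi=0$, then $P\in\ell M_k(\BQ)$, so $6P$ reduces to $O$. But by hypothesis the reduction of $2P$ is neither $O$ nor a point of order $3$.
\end{proof}

\begin{proposition}\label{nonzero}
If $q\mid v$, then $\xi\ne0$.
\end{proposition}
\begin{proof}
Modulo $q$ we have $H(u,v)\equiv-3au^2$ and $F(u,v)\equiv u^3$, so $t(P)\equiv4a^3/\Delta$. Formula \eqref{t} gives the following residues.
\[
\begin{array}{c|c|c|c|c}
\ell&q&4a^3/\Delta&t(P)\bmod q&t(2P)\bmod q\\ \hline
2&11&32/211&5&1\\
5&29&-4/5&5&15\\
7&41&20/7&38&32
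\end{array}
\]
In each case Lemma \ref{test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Propositions \ref{selmer} and \ref{nonzero}, the group $\Sel_\ell(E_m/\BQ)$ is nonzero. Now apply Proposition \ref{parity}.
\end{proof}

\begin{remark}\label{rankone}
Take one of the first three rows, with $q\mid v$, but suppose that $p\equiv4,7,8\bmod9$. Then $E_m$ has rank one and finite Tate--Shafarevich group whenever it has analytic rank one, and $\xi$ is still a nonzero Selmer class which is trivial at $\ell$. Using only that the rank is one \cite{Yin,BT}, we conclude that either $\Sha(E_m/\BQ)[\ell]\ne0$, or every rational point of $E_m$ is divisible by $\ell$ in $E_m(\BQ_\ell)$. We cannot exclude the second possibility.
\end{remark}

\section{Existence of the primes}

\begin{proposition}\label{primes}
Fix a row of \eqref{table}, a class $s\bmod9$ listed in it, and $\varepsilon>0$. For $X$ large, at least $X^{2/3-\varepsilon}$ primes $p\le X$ satisfy $p\equiv s\bmod9$ and $Ap=F(u,v)$, with $u,v$ coprime and $q\mid v$.
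\end{proposition}
\begin{proof}
For each prime $r\mid3qA$ we choose $(u_r,v_r)\in\BZ_r^2$ such that $F(u_r,v_r)/A$ is a unit, congruent to $s$ modulo $9$ when $r=3$.

For $r=q$ take $(1,0)$.

Suppose that $r\mid A$ and $r^2\nmid\Delta$. Then $F(w,1)$ has a simple root modulo $r$. Indeed, for $\ell=2$ and $r=2,3$ the roots $1,0$ respectively are simple. In the other cases $r$ divides $\Delta$ exactly once, so there is one double root and one simple root. By Hensel's lemma $F(w,1)$ takes every value in $r\BZ_r$. We take $v_r=1$, and choose $u_r$ with $F(u_r,1)=A$ if $r\ne3$ and $F(u_3,1)=As$ if $r=3$.

The only other prime factor of an $A$ is $r=5$ in the last row. There we take $(0,1)$, where $F=-5$.

It remains to treat $r=3$ when $\ell=5,7$. For $\ell=5$ we have $A\equiv7\bmod9$. We use $F(1,-1)=5$ if $s=2$, and $F(-1,0)=-1$ if $s=5$. In the fourth row $As\equiv2\bmod 9$, and we use $F(2,1)=-7$. In the fifth row $As\equiv7\bmod 9$, and we use $F(3,1)=7$.

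Put $d=9qA^2$, and choose integers $(u_0,v_0)$ congruent to $(u_r,v_r)$ modulo $d\BZ_r$ for every $r\mid d$. The polynomial $g$ of Theorem \ref{hbm} has integer coefficients and is congruent to the constant $F(u_0,v_0)/A$ modulo $9qA$. So its values are prime to $d$ and congruent to $s$ modulo $9$. A prime $r\nmid d$ does not divide all its values, because $F(1,0)=1$. Hence Theorem \ref{hbm} applies.

Suppose that $g(x_1,x_2)=p$ is prime, and put $u=u_0+dx_1$ and $v=v_0+dx_2$. Then $q\mid v$. A common prime factor $r$ of $u$ and $v$ would satisfy $r^3\mid Ap$, hence $r\mid A$. This is impossible because $v\equiv1\bmod r$ for such $r$.

Thus for $Y$ large there are at least $Y^{2-\varepsilon}$ admissible pairs $(u,v)$, and they give primes $p=O(Y^3)$. By \cite{BoS}, the number of coprime solutions of $F(u,v)=n$ is bounded in terms of the number of prime factors of $n$. So each $p$ occurs a bounded number of times. Taking $Y$ to be a small multiple of $X^{1/3}$ finishes the proof.
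\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{primes} with Theorem \ref{explicit}.
\end{proof}

\section{Examples}

The condition $q\mid v$ is only a convenient way of satisfying Lemma \ref{test}. To keep the numbers small, we check that lemma directly.

(1) Take $\ell=5$ and $p=1571\equiv5\bmod9$. For $(u,v)=(183,-698)$ we have
\[u^3+3uv^2-v^3=613671875=5^8\cdot1571.\]
Modulo $29$ we find $H\equiv15$ and $F\equiv4$, so that $t(P)\equiv15$ and $t(2P)\equiv21$. By Propositions \ref{parity} and \ref{selmer} and Lemma \ref{test}, the Tate--Shafarevich group of $x^3+y^3=1571^2$ contains $(\BZ/5\BZ)^2$.

(2) Take $\ell=7$ and $p=7079\equiv5\bmod9$. For $(u,v)=(1420,-1531)$ we have
\[u^3-5uv^2-5v^3=4164186355=5\cdot7^6\cdot7079.\]
Modulo $41$ we find $H\equiv13$ and $F\equiv35$, so that $t(P)\equiv3$ and $t(2P)\equiv22$. In the same way, the Tate--Shafarevich group of $x^3+y^3=5\cdot7079^2$ contains $(\BZ/7\BZ)^2$.

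\end{document}
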